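\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Sone}{{\mathbb S}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the welding formula for the stress tensor in conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smeared stress tensor of a two-dimensional conformal field theory fluctuates in the vacuum. Fewster and Hollands expressed the characteristic function of these fluctuations through the Schwarzian derivative of a conformal welding map. We give a short proof of their theorem for all smooth real test functions. It rests on one linear splitting of functions on the circle, which we prove from the Fredholm alternative and then apply twice. The proof needs no welding theorem, no boundary regularity theory for conformal maps and no edge-of-the-wedge theorem, and it does not assume that the characteristic function is free of zeros.
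\end{abstract}
\bigskip
\noindent{\small Keywords: conformal field theory, conformal welding, probability distributions, Hilbert transform.}

\section{Introduction}

A local average of the energy density of a quantum field has no sharp value in the vacuum. Its measured values follow a probability law, whose Fourier transform is the vacuum expectation value of the unitary group generated by the averaged field. For the chiral stress tensor $T(f)$ of a two-dimensional conformal field theory (CFT), this law was computed for Gaussian averaging by Fewster, Ford and Roman~\cite{FFR}. More examples are known from~\cite{FH,AF}. The main theorem of Fewster and Hollands~\cite[Thm.~1]{FH} covers every smooth real test function $f$ on the unit circle $\Sone$, and reads
\begin{equation}\label{main}
\ip{\Omega}{e^{itT(f)}\Omega}
=\exp\left(-\frac{ic}{24\pi}\int_0^t\!\int_{\Sone} f(z)\,Sw^-_s(z)\,\dd z\,\dd s\right).
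\end{equation}
Here $c$ is the central charge, $S$ is the Schwarzian derivative, and $w_s^-=(I+K_s)^{-1}e_1$, where $e_1(z)=z$ and $K_s$ is an explicit integral operator built from the flow $\rho_s$ of $f$. Geometrically, $w_s^-$ is the exterior map in the conformal welding of two discs along $\rho_s$.

The proof in~\cite{FH} takes place on the welded surface. It starts from the welding theorem, obtained from the Beltrami equation and Stoilow factorization, which supplies univalent maps onto the two sides of a Jordan curve. A normalized matrix element of $T(z)$ is continued off the circle, and its distributional boundary values are carried to the curve, a step that calls for boundary regularity of the maps. The edge-of-the-wedge theorem and Liouville's theorem then determine the matrix element. The normalization presupposes that the left side of \eqref{main} is non-zero, and the invertibility of $I+K_s$ is quoted as a separate fact. Gaw\k{e}dzki and Koz{\l}owski~\cite{GK} carried this idea over to tori. Another route to such expectation values is to lift the welding factorization of a diffeomorphism to operators; see~\cite{AST} for Fock space and~\cite[App.~B]{FK} for analytic diffeomorphisms. This also starts from the welding theorem, and it requires in addition operators that implement complex transformations (see~\cite{HT} for a general construction).

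The point of this paper is that the short argument showing that $I+K_s$ is invertible, which is needed merely to state \eqref{main}, can replace all of that analysis. The argument shows that, for a diffeomorphism $\rho$, every smooth function on the circle has the form
\begin{equation}\label{introsplit}
\alpha+\beta\circ\rho^{-1},
\end{equation}
with $\alpha$ holomorphic outside the circle and $\beta$ holomorphic inside. We use this twice. Splitting $\log\rho'$ shows that the derivative of $w^-$ is an exponential, so that we may divide by it. Splitting $f\,(w^-)'$ and dividing then writes $T(f)$ as a sum of two terms. One annihilates $\langle\Omega|$, and the other has $e^{itT(f)}\Omega$ as an eigenvector. The result is a linear differential equation whose solution is \eqref{main}.

The ingredients have a history. The splitting \eqref{introsplit} is the classical jump problem with a shift, and its solution by a Fredholm equation, with the application to welding, can be found in~\cite{Gakhov}; see also~\cite{SM}. The invariant quadratic form that gives uniqueness is central to~\cite{NS} and to the functional analytic proof of the welding theorem in~\cite{SS}. That the welding equation becomes linear for the logarithms of the derivatives is familiar from work on chord-arc and Weil--Petersson curves~\cite{David,Matsuzaki,FVW}. The splitting of $f$ is the infinitesimal form of welding, which underlies Kirillov's action of vector fields on univalent functions~\cite{Kirillov}. Differentiating in $t$ and using the transformation law of $T$ are ideas of~\cite{FH}. Our contribution is to combine these into a proof in which every calculation concerns smooth functions on the circle. No result of the works cited in this paragraph is assumed.

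Sec.~\ref{sec:CFT} fixes the setting. The whole proof is in sec.~\ref{sec:general}, and the rest of sec.~\ref{sec:proof} contains two by-products and an example. The one use we make of the standard transformation law of $T$ is rederived from the commutation relations in an appendix.

\section{Notation and CFT input}\label{sec:CFT}

We regard functions on $\Sone$ as functions of $z$ or of $\theta$, where $z=e^{i\theta}$. For smooth $F=\sum_n\hat F_nz^n$ we have $F'=\sum_n n\hat F_nz^{n-1}$ and $\int_\Sone F\,\dd z=2\pi i\hat F_{-1}$. Let
\[
\A^\pm=\{F\in C^\infty(\Sone):\hat F_n=0\text{ whenever }\pm n<0\}.
\]
These are the smooth functions that extend holomorphically to the inside of the circle ($+$), or to the outside including $\infty$ ($-$), and $\hat F_0$ is the value at $0$ or at $\infty$, respectively. Both spaces are therefore algebras closed under $\exp$. The Fourier series show that
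\begin{equation}\label{cauchy}
(\A^+)'\subset\A^+,\qquad (\A^-)'\subset z^{-2}\A^-,\qquad
\int_\Sone F\,\dd z=0\quad\text{for }F\in\A^+\cup z^{-2}\A^-.
\end{equation}
If $F'$ has no zeros, the Schwarzian derivative of $F$ is $SF=(F''/F')'-\frac12(F''/F')^2$. An orientation-preserving diffeomorphism $\rho$ of $\Sone$ acts on vector fields $g(z)\,\dd/\dd z$ by $\rho_*g=(\rho'g)\circ\rho^{-1}$. The chain rule and the substitution rule give
\begin{equation}\label{chain}
S(F\circ\rho)=(\rho')^2\,(SF)\circ\rho+S\rho,\qquad
\int_\Sone(\rho_*g)\,q\,\dd z=\int_\Sone g\,(\rho')^2\,(q\circ\rho)\,\dd z .
\end{equation}

The CFT setting is that of~\cite{FH}. A Hilbert space carries a representation of the relations
\begin{equation}\label{vir}
[L_n,L_m]=(n-m)L_{n+m}+\frac{c}{12}(n^3-n)\delta_{n,-m},\qquad L_n^*=L_{-n},
\end{equation}
in which $L_0$ is diagonalizable and non-negative. There is a unit vector $\Omega$ with $L_n\Omega=0$ for $n\ge-1$. The smeared stress tensor is
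\[
T(g)=-i\sum_{n\in\ZZ}\hat g_{n+1}L_n,\qquad g\in C^\infty(\Sone).
\]
We take the following standard properties from~\cite{GW,BS}. With $N=1+L_0$, the operator $T(g)$ maps $\D=\bigcap_k{\rm Dom}(N^k)$ into itself and obeys
\begin{equation}\label{energy}
\|T(g)\Psi\|\le C\|g\|_{C^3}\|N\Psi\|,\qquad \Psi\in\D .
\end{equation}
Its adjoint extends $T(\Gamma g)$, where $\Gamma g=-z^2\bar g$. If $f$ is \emph{real}, meaning that $\Gamma f=f$, then $T(f)$ is essentially self-adjoint on $\D$.

Fix a real $f$, put $U_t=e^{itT(f)}$, and let $\rho_t$ be the flow $\partial_t\rho_t=f\circ\rho_t$, $\rho_0={\rm id}$. Thus $\rho_t(e^{i\theta})=e^{i\chi_t(\theta)}$, where
\begin{equation}\label{flow}
\partial_t\chi_t(\theta)=-ie^{-i\chi_t(\theta)}f(e^{i\chi_t(\theta)}),\qquad\chi_0(\theta)=\theta .
\end{equation}
The real function $\chi_t(\theta)$ is smooth in $(t,\theta)$, its $\theta$-derivative $\chi_t'$ is positive, and $\chi_t(\theta)-\theta$ is $2\pi$-periodic. The transformation law of the stress tensor (see~\cite{FH05}, which builds on~\cite{GW,TL}) states that $U_t\D=\D$ and that, on $\D$,
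\begin{equation}\label{cov}
T(\rho_{t*}g)\,U_t=U_t\left(T(g)+\frac{c}{24\pi}\int_\Sone g\,S\rho_t\,\dd z\right),
\qquad g\in C^\infty(\Sone).
\end{equation}

Write $\langle U_t\rangle=\ip{\Omega}{U_t\Omega}$ and $\langle T(g)U_t\rangle=\ip{T(\Gamma g)\Omega}{U_t\Omega}$; the latter is linear in $g$. If $b\in\A^+$, then $T(b)$ contains only $L_n$ with $n\ge-1$, so $T(b)\Omega=0$. Combining this with $\Gamma\A^-\subset\A^+$ and with \eqref{cov}, respectively, we obtain
\begin{align}
\langle T(a)U_t\rangle&=0 &&\text{for }a\in\A^-,\label{left}\\
\langle T(\rho_{t*}b)U_t\rangle&=\frac{c}{24\pi}\,\langle U_t\rangle\int_\Sone b\,S\rho_t\,\dd z
&&\text{for }b\in\A^+.\label{right}
\end{align}
These two identities are all that the proof takes from the field theory.

\section{Probability distributions from a linear splitting}\label{sec:proof}

\subsection{General construction}\label{sec:general}

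Since $\Omega$ lies in the domain of $T(f)$, the characteristic function $\langle U_t\rangle$ is continuously differentiable, with derivative $i\langle T(f)U_t\rangle$. In view of \eqref{left} and \eqref{right}, we would like to write $f=a+\rho_{t*}b$ with $a\in\A^-$ and $b\in\A^+$. We fix $t$ and omit it from $\rho_t$ and $\chi_t$ until the last step.

\step{Step 1: The operator $K$.}
Let $\psi=\chi^{-1}$. The operator that appears in \eqref{main} acts on $L^2(\Sone)$ by
\begin{equation}\label{Kdef}
\begin{split}
KF(\theta)&=\frac{i}{4\pi}\int_0^{2\pi}k(\theta,\sigma)F(\sigma)\,\dd\sigma,\\
k(\theta,\sigma)&=\cot\frac{\theta-\sigma}{2}-\psi'(\sigma)\cot\frac{\psi(\theta)-\psi(\sigma)}{2}.
\end{split}
\end{equation}
Its kernel can be written as
\begin{equation}\label{R}
k=2\,\partial_\sigma\log R,\qquad
R(\theta,\sigma)=\frac{\sin\frac12(\psi(\theta)-\psi(\sigma))}{\sin\frac12(\theta-\sigma)} .
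\end{equation}
The numerator and denominator of $R$ have the same sign. Both vanish exactly on the lines $\theta-\sigma\in2\pi\ZZ$, and there to first order. Hence $R$ is positive, periodic in each variable, and smooth in $(t,\theta,\sigma)$. It follows that $k$ is smooth, that $K$ is compact and maps $L^2$ into $C^\infty$, and that $K1=0$.

The Hilbert transform $\Sigma z^n={\rm sgn}(n)z^n$ acts on smooth functions by the absolutely convergent integral
\[
\Sigma F(\theta)=\frac{i}{2\pi}\int_0^{2\pi}\cot\frac{\theta-\sigma}{2}\,[F(\sigma)-F(\theta)]\,\dd\sigma .
\]
Let $\Sigma_\rho F=(\Sigma(F\circ\rho))\circ\rho^{-1}$. Substituting $\psi(\sigma)$ for the integration variable in $\Sigma_\rho F$ and using $K1=0$, we find $K=\frac12(\Sigma-\Sigma_\rho)$. Thus, on $C^\infty(\Sone)$,
\begin{equation}\label{IK}
I\pm K=P^\pm+P^\mp_\rho,\qquad\text{where}\quad
P^\pm=\tfrac12(I\pm\Sigma),\quad P^\pm_\rho=\tfrac12(I\pm\Sigma_\rho).
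\end{equation}
Note that $P^\pm F\in\A^\pm$, and that $P^\pm F$ is constant if and only if $F\in\A^\mp$. The same statements hold for $P_\rho^\pm$ and the spaces $\A^\pm_\rho=\{F:F\circ\rho\in\A^\pm\}$.

\step{Step 2: The splitting.}
The quantity
\[
\frac{1}{2\pi i}\int_\Sone\bar F\,\dd F=\sum_n n|\hat F_n|^2
\]
does not change when $F$ is replaced by $F\circ\rho$. It is positive for non-constant $F\in\A^+$ and negative for non-constant $F\in\A^-$. Therefore
\begin{equation}\label{area}
\A^+\cap\A^-_\rho=\A^-\cap\A^+_\rho=\CC .
\end{equation}
Suppose that $F\in L^2$ and $(I\pm K)F=0$. Then $F=\mp KF$ is smooth, and $P^\pm F=-P_\rho^\mp F$. By \eqref{area}, both sides of this equation are constant, which means that $F\in\A^\mp\cap\A_\rho^\pm$. By \eqref{area} again, $F$ is constant, so $F=\mp KF=0$.

The Fredholm alternative now shows that $I+K$ and $I-K$ are invertible on $L^2$. Their inverses preserve $C^\infty$, because $K$ maps into $C^\infty$. In particular, $I-K=P^-+P^+_\rho$ maps $C^\infty$ onto itself, so every $g\in C^\infty(\Sone)$ can be written as
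\begin{equation}\label{split}
g=\alpha+\beta\circ\rho^{-1},\qquad \alpha\in\A^-,\quad\beta\in\A^+ .
\end{equation}
By moving a constant between the two terms, we may arrange either $\alpha(\infty)=0$ or $\beta(0)=0$.

We can also define the smooth functions
\begin{equation}\label{wdef}
w^-=(I+K)^{-1}e_1,\qquad w^+=w^-\circ\rho .
\end{equation}
The first of them can be recognized by the following test:
\begin{equation}\label{test}
v-e_1\in\A^-\ \text{ and }\ v\circ\rho\in\A^+\quad\Longrightarrow\quad v-w^-\text{ is constant}.
\end{equation}
Indeed, for such $v$ the function $(I+K)v=P^+v+P^-_\rho v$ is $e_1$ plus a constant, and $I+K$ fixes constants.

\step{Step 3: Splitting $\log\rho'$.}
We have $\rho'=e^\ell$, where $\ell(\theta)=\log\chi'(\theta)+i(\chi(\theta)-\theta)$ is smooth and periodic. Applying \eqref{split} to $\ell\circ\rho^{-1}$ gives $\ell=u^+-u^-\circ\rho$, with $u^\pm\in\A^\pm$ and $u^-(\infty)=0$. Exponentiating,
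\begin{equation}\label{exp}
e^{u^+}=\rho'\cdot(e^{u^-}\!\circ\rho).
\end{equation}
Hence $\int_\Sone e^{u^-}\dd z=\int_\Sone e^{u^+}\dd z=0$, so the Fourier series of $e^{u^-}$ has the form $1+\sum_{n\ge2}c_nz^{-n}$. Integrating it term by term yields a smooth $v$ with $v'=e^{u^-}$ and $v-e_1\in\A^-$. By \eqref{exp}, $(v\circ\rho)'=e^{u^+}\in\A^+$, and so $v\circ\rho\in\A^+$. The test \eqref{test} applies and gives
\begin{equation}\label{wprime}
(w^\pm)'=e^{u^\pm}.
\end{equation}
These derivatives have no zeros. The Schwarzians $Sw^\pm=(u^\pm)''-\frac12((u^\pm)')^2$ are therefore defined, and by \eqref{cauchy},
\begin{equation}\label{Sw}
Sw^+\in\A^+,\qquad Sw^-\in z^{-2}\A^- .
\end{equation}

\step{Step 4: Splitting $f$.}
Use \eqref{split} to write $fe^{u^-}=\alpha+\beta\circ\rho^{-1}$, and divide by $e^{u^-}$. By \eqref{exp}, the result is the decomposition we wanted:
\begin{equation}\label{fsplit}
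f=a+\rho_*b,\qquad a=\alpha e^{-u^-}\in\A^-,\quad b=\beta e^{-u^+}\in\A^+ .
\end{equation}
The integrals of $a\,Sw^-$ and $b\,Sw^+$ vanish, by \eqref{Sw} and \eqref{cauchy}. The two rules \eqref{chain} therefore give
\begin{equation}\label{classical}
\int_\Sone f\,Sw^-\dd z=\int_\Sone(\rho_*b)\,Sw^-\dd z
=\int_\Sone b\,(Sw^+-S\rho)\,\dd z=-\int_\Sone b\,S\rho\,\dd z .
\end{equation}

\step{Step 5: The differential equation.}
We restore the subscript $t$. From \eqref{fsplit}, \eqref{left}, \eqref{right} and \eqref{classical},
\begin{equation}\label{ode}
\frac{\dd}{\dd t}\langle U_t\rangle=i\langle T(f)U_t\rangle
=-\frac{ic}{24\pi}\,\langle U_t\rangle\int_\Sone f\,Sw_t^-\,\dd z .
\end{equation}
The integral is continuous in $t$. To see this, recall that $k$ is smooth in $(t,\theta,\sigma)$. Hence $K_t$ and $(I+K_t)^{-1}$ are norm continuous, and $w_t^-$ is continuous in $L^2$. The identity $w_t^-=e_1-K_tw_t^-$ improves this to continuity in $C^3$, and $(w_t^-)'$ has no zeros by \eqref{wprime}. Solving the linear equation \eqref{ode} with $\langle U_0\rangle=1$ completes the proof of the following theorem.

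\begin{thm}[Fewster and Hollands]\label{thm}
Let $f\in C^\infty(\Sone)$ satisfy $\Gamma f=f$, and let $K_t$ be the operator \eqref{Kdef} formed from the flow \eqref{flow}. For every $t\in\RR$, the operator $I+K_t$ is invertible on $L^2(\Sone)$, and $w_t^-=(I+K_t)^{-1}e_1$ is smooth with nowhere vanishing derivative. The probability distribution $\nu_f$ of $T(f)$ in the state $\Omega$ satisfies
\[
\int_\RR e^{it\lambda}\,\dd\nu_f(\lambda)=\langle U_t\rangle
=\exp\left(-\frac{ic}{24\pi}\int_0^t\!\int_{\Sone} f(z)\,Sw^-_s(z)\,\dd z\,\dd s\right),
\qquad t\in\RR .
\]
\end{thm}

\begin{remark}
The support of $f$ may be the whole circle. We never divided by $\langle U_t\rangle$, so the absence of real zeros of the characteristic function is a consequence of the proof.
\end{remark}

\begin{remark}
The Liouville argument of~\cite{FH} says that the welded sphere carries no non-zero holomorphic quadratic differential. The decomposition \eqref{fsplit} is the dual statement about vector fields. Its advantage is that it concerns test functions, and that \eqref{exp} reduces it to the scalar splitting \eqref{split}. This is why the sphere need not be constructed.
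\end{remark}

\subsection{Generalizations}

Splitting other logarithms gives two further results. Neither is needed for Theorem~\ref{thm}.

\subsubsection{The welding maps}

The functions \eqref{wdef} do solve the welding problem. Fix $p=e^{i\sigma}\in\Sone$. By \eqref{R}, the function
\[
\frac{\rho(z)-\rho(p)}{z-p}=\frac{e^{i(\chi(\theta)-\theta+\chi(\sigma)-\sigma)/2}}{R(\chi(\theta),\chi(\sigma))}
\]
has a smooth logarithm on $\Sone$. Write this logarithm as $m^+-m^-\circ\rho$, with $m^\pm\in\A^\pm$ and $m^-(\infty)=0$. Then $v=(z-\rho(p))e^{m^-}$ satisfies $v\circ\rho=(z-p)e^{m^+}$, so \eqref{test} gives $v=w^--w^-(\rho(p))$. Since $v$ vanishes only at $\rho(p)$ and $p$ was arbitrary, $w^-(\Sone)$ is a Jordan curve. By the argument principle, a point about which this curve winds $j$ times has $j$ preimages under $w^+$ inside the circle and $1-j$ preimages under $w^-$ outside it. Thus $w^+$ and $w^-$ extend to univalent maps onto the two sides of the curve.

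\subsubsection{Highest weight states}

Let $|h\rangle$ be a unit vector with $L_0|h\rangle=h|h\rangle$ and $L_n|h\rangle=0$ for $n>0$. Choose $\beta(0)=0$ in Step~4, so that $b(0)=0$. Then $\langle h|T(a)=0$ and $iT(b)|h\rangle=h\,b'(0)|h\rangle$. By \eqref{cov}, the function $\langle h|U_t|h\rangle$ obeys the equation \eqref{ode} with $h\,b'(0)$ added to its coefficient.

To find $b'(0)$, write $i(\chi(\theta)-\theta)=m^+-m^-\circ\rho$, with $m^\pm\in\A^\pm$ and $m^-(\infty)=0$. The functions $v^\pm=ze^{m^\pm}$ satisfy $v^+=v^-\circ\rho$, so $v^\pm=w^\pm-w^+(0)$ by \eqref{test}. Put
\[
q^\pm=\bigl((v^\pm)'/v^\pm\bigr)^2=\bigl(z^{-1}+(m^\pm)'\bigr)^2 .
\]
Then $q^-\in z^{-2}\A^-$ and $q^+=(\rho')^2\,q^-\circ\rho$. As in \eqref{classical}, we get $\int_\Sone fq^-\dd z=\int_\Sone bq^+\dd z=2\pi i\,b'(0)$. The left side is continuous in $t$ by Step~5, and we conclude that
\begin{equation}\label{hw}
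\langle h|U_t|h\rangle=\exp\left\{\frac{1}{2\pi i}\int_0^t\!\int_\Sone f\left[\frac{c}{12}Sw_s^-
+h\left(\frac{(w_s^-)'}{w_s^--w_s^+(0)}\right)^{2}\right]\dd z\,\dd s\right\}.
\end{equation}
This formula was derived in~\cite{FH}, with the normalization $w^+(0)=0$, for states created by a primary field of integer weight. The present argument applies to any highest weight vector.

\subsection{Example}

Consider the test functions $f=(z^{1-n}-z^{1+n})/(2n)$, $n\ge1$, studied in~\cite{FH}. In the variable $\zeta=z^n$ the vector field is $\frac12(1-\zeta^2)\,\dd/\dd\zeta$, so $\rho_t(z)^n=(z^n+\tau)/(1+\tau z^n)$ with $\tau=\tanh(t/2)$. A direct calculation in that variable shows that $f=a+\rho_{t*}b$ with
\[
a=\frac{(1-\tau^2)z^{1-n}}{2n},\qquad
b=-\frac{2\tau z+(1+\tau^2)z^{1+n}}{2n},\qquad
\rho_{t*}b=\frac{\tau^2z^{1-n}-z^{1+n}}{2n}.
\]
The chain rule gives $S\rho_t=\frac12(n^2-1)\bigl((\rho_t'/\rho_t)^2-z^{-2}\bigr)$, whence
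\[
\int_\Sone b\,S\rho_t\,\dd z=\frac{n^2-1}{2}\int_\Sone(\rho_{t*}b-b)\,\frac{\dd z}{z^2}
=\pi i\Bigl(n-\frac1n\Bigr)\tau .
\]
Also $b'(0)=-\tau/n$. The logarithmic derivative of $\langle h|U_t|h\rangle$ is therefore $-\gamma\tau/2$, where $\gamma=\frac{c}{12}(n-\frac1n)+\frac{2h}{n}$, and so
\[
\langle h|U_t|h\rangle=\bigl(\cosh(t/2)\bigr)^{-\gamma}.
\]
This is the generalized hyperbolic secant law of~\cite{FH}, obtained here without finding the welding maps.

\section{Conclusions}

The welding formula follows from the decomposition of a vector field into a part holomorphic outside the circle and the push-forward of a part holomorphic inside. The operator $K$ in the statement of the theorem provides both this decomposition and the properties of $w^\pm$ needed to evaluate the central term. Beyond the standard properties of the stress tensor, the only tools are Fourier series and the Fredholm alternative for a smooth kernel.

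\appendix
\section{Derivation of \eqref{right} from the commutation relations}

For completeness, we show that Theorem~\ref{thm} can be obtained without quoting \eqref{cov}. The method is the usual commutator estimate, as in~\cite{FL}. In smeared form, \eqref{vir} reads
\[
i[T(f),T(g)]=T(f'g-fg')-\frac{c}{24\pi}\int_\Sone f'''g\,\dd z\qquad\text{on }\D .
\]
Let $H$ be the closure of $T(f)$. For $b\in\A^+$ put
\[
g_t=\rho_{t*}b,\qquad \kappa_t=\frac{c}{24\pi}\int_\Sone b\,S\rho_t\,\dd z,\qquad X_t=T(g_t)-\kappa_t .
\]
Differentiating $g_t\circ\rho_t=\rho_t'b$ in $t$ gives $\dot g_t=f'g_t-fg_t'$. The chain rule \eqref{chain}, applied to $\rho_{t+s}=\rho_s\circ\rho_t$, gives $\partial_tS\rho_t=(\rho_t')^2f'''\circ\rho_t$, and hence $\dot\kappa_t=\frac{c}{24\pi}\int_\Sone f'''g_t\,\dd z$. Thus $\dot X_t=i[H,X_t]$ on $\D$.

By \eqref{energy} and passage to adjoints, $Y_t=N^{-1}X_t$ extends to a bounded operator that is continuously differentiable in norm. The operator $B=N^{-1}[H,N]$ is bounded for the same reason, since $[H,N]$ is a smeared stress tensor. Using $N^{-1}H=(H+B)N^{-1}$ we find, on $\D$,
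\[
\dot Y_t=i(H+B)Y_t-iY_tH .
\]
Since $\D$ is a core for the closed operator $H$, it follows that $Y_t$ preserves the domain of $H$ and that the identity holds there. Hence $\eta_t=Y_tU_t\Omega$ obeys $\dot\eta_t=i(H+B)\eta_t$, and so
\[
\Bigl|\frac{\dd}{\dd t}\|\eta_t\|^2\Bigr|\le2\|B\|\,\|\eta_t\|^2 .
\]
As $\eta_0=N^{-1}T(b)\Omega=0$, Gr\"onwall's inequality gives $\eta_t=0$ for all $t$. Finally, $N\Omega=\Omega$ implies $0=\ip{\Omega}{\eta_t}=\langle T(g_t)U_t\rangle-\kappa_t\langle U_t\rangle$, which is \eqref{right}.

\end{document}
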